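\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\usepackage[utf8]{inputenc}

\def\R{\mathbb R}
\newcommand{\cl}{\underline c}
\newcommand{\cu}{\overline c}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theo}{\textbf{Theorem}}[section]
\newtheorem{lem}[theo]{\textbf{Lemma}}
\newtheorem{prop}[theo]{\textbf{Proposition}}
\newtheorem{defi}{\textbf{Definition}}[section]
\numberwithin{equation}{section}

\title{Propagating terraces and terrace solutions\\ for arbitrary integrable nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a reaction-diffusion equation has several stable states, invasion is described by a propagating terrace, that is, a stack of traveling waves with ordered speeds. Giletti, Kim and Kim proved that the terrace exists, is unique and consists of compact waves if the reaction is multistable, jumps at its stable states and is smooth elsewhere. In this paper we assume only that the reaction is integrable. We describe all terraces by a variational formula. From this we deduce necessary and sufficient conditions for a terrace to exist, for it to be unique, and for its waves to fit side by side in a single solution. In the multistable case, existence and uniqueness require no smoothness, and the existence of a terrace solution is equivalent to an explicit integral condition at the platforms.
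\end{abstract}

\section{Introduction}

In the theory of ordinary differential equations, Lipschitz continuity has two effects. It makes the initial value problem well posed, and it prevents solutions from reaching a steady state in finite time. For the traveling waves $u=\phi(x-ct)$ of the reaction-diffusion equation
\begin{equation}\label{rd}
\partial_t u=\partial_{xx}u+f(u),\qquad t>0,\ x\in\R,
\end{equation}
the second effect produces infinite tails. The first one is not needed in the phase plane. Indeed, let
\[
F(u)=\int_0^u f(s)\,ds .
\]
Along a decreasing wave, the energy $E=\frac12\phi'^2+F(\phi)$, seen as a function of $u=\phi$, solves
\begin{equation}\label{energyode}
\frac{dE}{du}=c\sqrt{2(E-F(u))}.
\end{equation}
This equation is well posed in $\{E>F\}$ as soon as $F$ is continuous. Our purpose is to use it to settle the existence and uniqueness of propagating terraces for every $f\in L^1(0,1)$.

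Our starting point is the work of Giletti, Kim and Kim \cite{GKK}. They consider multistable reactions, for which there are $1=\theta_0>\theta_1>\dots>\theta_{2n}=0$ with
\begin{equation}\label{H}
f>0\ \text{ on }(\theta_{2i+1},\theta_{2i}),\qquad f<0\ \text{ on }(\theta_{2i+2},\theta_{2i+1}),\qquad 0\le i<n.
\end{equation}
They further assume that $f$ is $C^1$ and Lipschitz away from the stable states $\theta_{2i}$, and that $f(\theta_{2i}^-)>0>f(\theta_{2i}^+)$. Their main theorem states that there is exactly one propagating terrace connecting $1$ and $0$, that its platforms are stable, and that each wave reaches its two limits at a finite distance. The waves can then be glued into one solution of \eqref{rd}, called a terrace solution. They suggest that some H\"older continuous reactions might be treated as well. Under the same jump hypotheses, Giletti and Kim \cite{GK} showed that terrace solutions attract monotone front-like solutions.

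For smooth reactions, terraces go back to the minimal decompositions of Fife and McLeod \cite{FM}. For any $f\in C^1$ with $f(0)=f(1)=0$ there is a unique \emph{minimal}, that is steepest, system of waves, which may be infinite; see Volpert, Volpert and Volpert \cite{VVV} and Pol\'a\v cik \cite{P}. Spatially periodic equations are treated in \cite{DGM,GM}, and \cite{GM} gives stability conditions which suffice to exclude non-minimal terraces. Single fronts with rough coefficients have also been studied, for more general diffusion and convection terms than ours. We refer to \cite{GiKe,GuMa,Ma}, and to \cite{DJKZ} for continuous bistable reactions.

We make no assumption on the regularity, the sign or the zeros of $f$, and we determine all terraces, minimal or not. To each level $s$ we attach a speed $\sigma(s)$, given by the variational quotient that Benguria and Depassier \cite{BD} introduced for a single front. The positive speeds of the minimal terrace form the running minimum of $\sigma$. The largest speeds that a terrace can have form the running essential infimum of $\sigma$ over the set where $F$ decreases or is locally constant. Uniqueness holds exactly when these two functions agree. To our knowledge, this description and this criterion are new even for smooth $f$.

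\section{Definitions and main results}

Throughout the paper, $f\in L^1(0,1)$. We regard $0$ and $1$ as steady states. Following Filippov's convention, we call $p\in(0,1)$ a steady state unless, for some $\varepsilon>0$, either $f\ge\varepsilon$ a.e.\ near $p$ or $f\le-\varepsilon$ a.e.\ near $p$. For continuous $f$ this means $f(p)=0$.

\begin{defi}
A {\bf traveling wave} with speed $c\in\R$ is a nonincreasing $C^1$ function $\phi:\R\to[0,1]$ such that $\{\phi'\ne0\}$ is a nonempty interval, on which $\phi'$ is locally absolutely continuous and
\[
\phi''+c\phi'+f(\phi)=0\quad\text{a.e.}
\]
Its {\bf range} is $(a,b)=(\phi(+\infty),\phi(-\infty))$. Its {\bf slope} is the function $y>0$ on $(a,b)$ given by $y(\phi)=-\phi'$. The wave {\bf reaches} $a$ (or $b$) if it takes this value, and it is {\bf compact} if it reaches both. Its {\bf invaded end} is $a$ if $c>0$, and $b$ if $c<0$.
\end{defi}

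In the terminology of \cite{GKK}, all our waves are monotone and connected.

\begin{defi}\label{def:terrace}
A {\bf propagating terrace} connecting $1$ and $0$ is a family of traveling waves $\phi_I$, with speeds $c_I$ and pairwise disjoint ranges $I=(a_I,b_I)$, such that, with $Z=[0,1]\setminus\bigcup I$:
\begin{enumerate}[$(a)$]
\item $f=0$ a.e.\ on $Z$;
\item there is a nonincreasing, right-continuous function $c:(0,1)\to\R$ which equals $c_I$ on each $I$ and vanishes on the interior of $Z$.
\end{enumerate}
The points of $Z$ are the {\bf platforms}, and $c$ is the {\bf speed function}. The {\bf slope} $y$ of the terrace is that of $\phi_I$ on $I$, and is $0$ on $Z$. Terraces connecting two other levels are defined in the same way.
\end{defi}

When $Z$ is finite, these conditions only say that lower waves are at least as fast as upper ones, as in \cite{GKK}. The last requirement in $(b)$ says that an interval of platforms is at rest. For an ignition reaction, it rules out a single wave which stops at the ignition threshold. The waves prescribe $c$ on a dense set, so they determine it. We identify two terraces whose waves agree up to translations.

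\begin{defi}
Given a terrace connecting $1$ and $0$ and shifts $\xi_I\in\R$, consider
\[
\Phi(t,x)=\sum_I\big(\phi_I(x-\xi_I-c_It)-a_I\big).
\]
We call $\Phi$ a {\bf terrace solution} if the following holds for every large $t$: the function $\Phi(t,\cdot)$ is $C^1$, it tends to $1$ at $-\infty$, and on $\{x:\Phi(t,x)\notin Z\}$ its derivative is locally absolutely continuous and \eqref{rd} holds a.e. We call $\Phi$ {\bf separated} if, for large $t$, the intervals
\[
D_I(t)=\{x:\phi_I'(x-\xi_I-c_It)\ne0\}
\]
are disjoint, those of upper waves lying to the left of those of lower waves.
\end{defi}

Let $m\le m'$ be the smallest and the largest maximum points of $F$ on $[0,1]$. The \emph{reflection}
\[
f(u)\mapsto\check f(u)=-f(1-u),\qquad \phi(z)\mapsto1-\phi(-z),\qquad c\mapsto-c
\]
maps waves to waves and exchanges the roles of $[0,m]$ and $[m',1]$. It is therefore enough to introduce notation on $[0,m]$.

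For $s\in[0,m)$, a \emph{test pair} $(t,g)$ consists of $t\in(s,m]$ and $g\in C^1([s,t])$ with $g>0$, $g'<0$ and $g(s)=1$. Taking suprema over test pairs, we set, for $\gamma>0$,
\begin{equation}\label{sigma}
\sigma(s)^2=\sup_{(t,g)}\frac{2\int_s^tfg}{\int_s^tg^2/|g'|},\qquad
V(s,\gamma)=\sup_{(t,g)}\int_s^t\Big(2fg-\gamma^2\frac{g^2}{|g'|}\Big).
\end{equation}
Since $F(m)>F(s)$, the choice $t=m$ with $g$ close to $1$ shows that the first supremum is positive. Thus $\sigma(s)\in(0,\infty]$. Letting $t\downarrow s$ gives $V\ge0$, and clearly
\begin{equation}\label{Vsigma}
V(s,\gamma)>0\iff\sigma(s)>\gamma .
\end{equation}
We will see that $\sigma$ is lower semicontinuous. Finally, let
\[
N=\{s\in(0,m):\ f(s)<0,\ \text{ or $F$ is constant near }s\},
\]
and, for $0\le u<m$,
\begin{equation}\label{cc}
\cl(u)=\min_{[0,u]}\sigma,\qquad\qquad \cu(u)=\lim_{v\downarrow u}\ \essinf_{N\cap(0,v)}\sigma .
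\end{equation}
The essential infimum over a null set is $+\infty$.

\begin{theo}[Existence and uniqueness of a terrace]\label{th:main}
Let $f\in L^1(0,1)$. A propagating terrace connecting $1$ and $0$ exists if and only if, for every $\delta\in(0,1)$, there are $s_0\in[0,\delta)$ and $s_1\in(1-\delta,1]$ such that
\begin{equation}\label{E}
\limsup_{h\downarrow0}\frac{F(s_0+h)-F(s_0)}{h^2}<+\infty,\qquad
\limsup_{h\downarrow0}\frac{F(s_1-h)-F(s_1)}{h^2}<+\infty .
\end{equation}
In that case the following statements hold.
\begin{enumerate}[$(i)$]
\item Each platform $p$ of each terrace is a steady state, and maximizes $F$ on $[0,p]$ or on $[p,1]$.
\item Exactly one terrace, called minimal, has a slope $Y$ which is larger than or equal to that of every traveling wave. Its speed function on $(0,m)$ is $\cl$.
\item The terrace is unique if and only if $\cl=\cu$ on $(0,m)$ and the corresponding equality holds for $\check f$.
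\item In particular, the terrace is unique if each moving wave of the minimal terrace either reaches its invaded end $p$, or has $F\le F(p)$ on the part of its range near $p$.
\end{enumerate}
\end{theo}

The first condition in \eqref{E} can fail only if $f\ge0$ a.e.\ near $0$, as in the classical example $f(u)=\sqrt u\,(1-u)$. Theorem~\ref{th:main} rests on the following classification.

\begin{theo}[Description of all terraces]\label{th:all}
Let $f\in L^1(0,1)$.
\begin{enumerate}[$(i)$]
\item The terraces connecting $1$ and $0$ are exactly the unions of three parts: a terrace connecting $m$ and $0$, whose speed function is necessarily positive; the stationary waves with slope $\sqrt{2(\max F-F)}$ in $[m,m']$; and a terrace connecting $1$ and $m'$, whose speed function is necessarily negative. A part is absent if its interval is a point.
\item A nonincreasing, right-continuous function $c:(0,m)\to\R$ is the speed function of a terrace connecting $m$ and $0$ if and only if
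\begin{equation}\label{adm}
\cl\le c\le\cu,\quad\text{and $c$ is constant near every point where }\sigma>c .
\end{equation}
This terrace is determined by $c$. Its ranges are the components of $\{\sigma>c\}$, and its slope is $y(u)=\sqrt{V(u,c(u))}$.
\item If there is a terrace connecting $m$ and $0$, then for each $u\in(0,m)$ the values $c(u)$ of all such terraces fill exactly $[\cl(u),\cu(u)]\cap\R$.
\end{enumerate}
\end{theo}

For instance, if $f$ is Lipschitz and monostable, then $\sigma=\infty$ on $(0,1)$ and $N$ is empty. We recover the usual half-line of speeds $c\ge\sigma(0)$.

We now turn to terrace solutions, with the convention $1/0=+\infty$. Note that Theorem~\ref{th:all} expresses $Y$ in terms of $f$ alone.

\begin{theo}[Terrace solutions]\label{th:sol}
Let $f\in L^1(0,1)$, and let $y$ be the slope of a terrace connecting $1$ and $0$.
\begin{enumerate}[$(i)$]
\item This terrace has a separated terrace solution if and only if $1/y\in L^1_{loc}(0,1)$. Hence \eqref{rd} has one if and only if $1/Y\in L^1_{loc}(0,1)$. If $f$ is bounded and is set equal to $0$ on $Z$, such a solution has bounded weak derivatives $\partial_t\Phi$, $\partial_{xx}\Phi$ and solves \eqref{rd} a.e.\ for large $t$.
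\item If $1/y\in L^1(0,1)$, then there is no other terrace, and all the waves of the terrace are compact.
\item Let $p$ be an end of the range of a wave, and assume that $f$ does not change sign on a one-sided neighborhood $U$ of $p$ inside this range. Then the wave reaches $p$ if and only if, for $U$ small enough,
\begin{equation}\label{K}
\int_U\frac{du}{\sqrt{(F(p)-F(u))_+}}<\infty .
\end{equation}
\end{enumerate}
\end{theo}

The integral in \eqref{K} is familiar from the strong maximum principle \cite{V}. Related criteria for single finite fronts appear in \cite{GiKe,Ma}. In the setting of \cite{GKK} we obtain the following result, where terrace solutions are not assumed to be separated.

\begin{theo}[The multistable case]\label{th:multi}
Let $f\in L^1(0,1)$ satisfy \eqref{H}, with $1/f$ locally bounded away from the points $\theta_i$. Then there is exactly one propagating terrace connecting $1$ and $0$, and its platforms are among the $\theta_{2i}$. Moreover:
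\begin{enumerate}[$(i)$]
\item a wave of the terrace is compact if and only if \eqref{K} holds at both ends of its range;
\item a terrace solution exists if and only if \eqref{K} holds on both sides of every platform in $(0,1)$.
\end{enumerate}
\end{theo}

The main theorem of \cite{GKK} is a special case, in which $F(p)-F(u)$ is comparable to $r=|u-p|$. If $|f|$ is comparable to $r^\alpha$ with $\alpha>-1$, then \eqref{K} means $\alpha<1$, which confirms the extension suggested there. If $|f|$ is comparable to $r|\log r|^\beta$, then \eqref{K} means $\beta>2$, so the mere failure of Lipschitz continuity is not enough. Jumps at unstable states are allowed. For this reason the Cauchy problem may be ill-posed in our setting, and we make no claim about its large-time behavior.

\paragraph{Plan of the paper:} In Section~\ref{sec:ex} we relate $\sigma$ and $V$ to the phase plane, construct a terrace from any function satisfying \eqref{adm}, and prove the existence criterion. In Section~\ref{sec:un} we show that there are no other terraces, and complete the proofs of Theorems~\ref{th:main} and~\ref{th:all}. Theorems~\ref{th:sol} and~\ref{th:multi} are proved in Section~\ref{sec:sol}.

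\section{Existence of terrace}\label{sec:ex}

We begin with the classical reduction to first order, in a form that does not differentiate $F$; compare \cite{FM,GiKe}. For a function $y$, we call $E=\frac12y^2+F$ its energy.

\begin{lem}\label{lem:slope}
A positive continuous function $y$ on $(a,b)$ is the slope of a wave with speed $c$ and range $(a,b)$ if and only if $E'=cy$ and $y(a^+)=y(b^-)=0$. The wave is then unique up to translation. It reaches an end of its range if and only if $1/y$ is integrable there.
\end{lem}

\begin{proof}
A wave is a $C^1$ diffeomorphism from $\{\phi'\ne0\}$ onto its range. On this set its equation is equivalent to $(\frac12\phi'^2+F(\phi))'=-c\phi'^2$, that is, to $E'=cy$. The inverse of $\phi$ is a primitive of $-1/y$, which gives the last two claims. Since $E$ is monotone, $y$ has a limit in $[0,\infty]$ at each end. If the end is reached, this limit is $0$ because $\phi\in C^1$. Otherwise it is $0$ because $1/y$ is not integrable. Conversely, given $y$, invert a primitive of $-1/y$ and extend it by constants if necessary. The result is $C^1$ because $y$ vanishes at both ends.
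\end{proof}

In particular, the energy of a wave lies between $F(a)$ and $F(b)$, so that
\begin{equation}\label{modica}
\tfrac12y^2\le\max F-F .
\end{equation}
For a wave of a terrace, Lemma~\ref{lem:slope} also gives $c_I\int_Iy=\int_If$. Hence $cy\in L^1(0,1)$. Since $f=0$ a.e.\ on $Z$, we get $\int_0^pcy=F(p)$ for every $p\in Z$. Integrating $E'=cy$ inside each range, we conclude that every terrace satisfies
\begin{equation}\label{id}
E(u)=\tfrac12y(u)^2+F(u)=\int_0^ucy\qquad\text{for all }u\in[0,1].
\end{equation}
In particular $y^2$ is absolutely continuous.

\begin{proof}[Proof of Theorem~\ref{th:all}$(i)$]
By \eqref{modica}, the points $m$ and $m'$ are platforms, and $E$ attains its maximum at both. By \eqref{id} and the monotonicity of $c$, the function $E$ is first nondecreasing and then nonincreasing. Hence $E=\max F$ on $[m,m']$. The waves in this interval are therefore stationary, with the stated slope. Thus $c=0$ on a dense subset of $(m,m')$, and so on all of it.

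Let $0<u<m$, and let $a$ be the largest platform in $[0,u]$. Then $c\le c(u)$ on $(a,m)$, while $\int_a^mcy=F(m)-F(a)>0$. Hence $c(u)>0$. This also applies to any terrace connecting $m$ and $0$. By reflection, $c<0$ on $(m',1)$.

Conversely, by Lemma~\ref{lem:slope}, each component of $\{F<\max F\}\cap(m,m')$ is the range of a stationary wave with the stated slope. Moreover $f=0$ a.e.\ on $\{F=\max F\}$. In view of the signs of the speeds, any three parts as in the statement form a terrace.
\end{proof}

From now on we assume $m>0$ and work on $[0,m]$, unless stated otherwise. As $c>0$ there, the set of platforms has empty interior and $E$ is strictly increasing.

The right-hand side of \eqref{energyode} is continuous, and locally Lipschitz in $E$, on $\{E>F\}$. Given $\gamma\in\R$, $s\in[0,m)$ and $h>0$, there is therefore a unique maximal positive solution $y$ of $E'=\gamma y$ in $[0,m]$ with $y(s)=h$. We call it the \emph{arc} of speed $\gamma$ through $(s,h)$. Its energy is monotone, and bounded because \eqref{energyode} is sublinear. Hence $y$ tends to $0$ at any end of its domain which does not belong to this domain. We say that the arc \emph{falls} if it tends to $0$ at its right end. Otherwise it is positive on $[s,m]$. The slope of a wave with range in $(0,m)$ is a falling arc. We will use two facts.
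\begin{enumerate}
\item[(A)] Distinct arcs with the same speed do not meet. If two arcs with different speeds meet, then on their common domain the faster one is above the other on the right of the meeting point, and below it on the left. Indeed, the energy of the faster arc minus that of the slower one has a positive derivative at each of its zeros.
\item[(B)] The set of $(h,\gamma)$ for which the arc through $(s,h)$ does not fall is open. This is continuous dependence on the compact interval $[s,m]$.
\end{enumerate}

The test function in the next proof is the one of \cite{BD}.

\begin{lem}[Variational description of arcs]\label{lem:var}
Let $s\in[0,m)$ and $\gamma>0$.
\begin{enumerate}[$(i)$]
\item If $y\ge0$ on $[s,m]$ has an absolutely continuous energy with $E'\le\gamma y$ a.e., then $V(s,\gamma)\le y(s)^2$.
\item The number $V(s,\gamma)$ is finite. The arc of speed $\gamma$ through $(s,h)$ falls if and only if $h^2\le V(s,\gamma)$.
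\end{enumerate}
\end{lem}

\begin{proof}
Since $2f=2E'-(y^2)'$, an integration by parts gives, for any test pair,
\begin{equation}\label{parts}
2\int_s^tfg=\int_s^t\big(2E'g-|g'|y^2\big)+y(s)^2-g(t)y(t)^2 .
\end{equation}
As $2\gamma yg-|g'|y^2\le\gamma^2g^2/|g'|$, statement $(i)$ follows.

If the arc through $(s,h)$ does not fall, then by (B) neither does a slightly lower one. By $(i)$ we get $V(s,\gamma)<h^2$. If it falls at $t_0$, take $t<t_0$ and $g(u)=\exp(-\gamma\int_s^u1/y)$. Then \eqref{parts} reads
\[
\int_s^t\Big(2fg-\gamma^2\frac{g^2}{|g'|}\Big)=h^2-g(t)y(t)^2 ,
\]
and letting $t\uparrow t_0$ gives $V(s,\gamma)\ge h^2$. Finally, a falling arc satisfies $E(s)\le F(t_0)\le F(m)$. Arcs with large $h$ thus do not fall, and $V$ is finite.
\end{proof}

By \eqref{Vsigma} and Lemma~\ref{lem:var},
\begin{equation}\label{union}
\{\sigma>\gamma\}\ \text{ is the union of the domains of the falling arcs of speed }\gamma .
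\end{equation}
These domains are open in $[0,m)$, so $\sigma$ is lower semicontinuous. Consequently $\cl$ is well defined, positive, nonincreasing and right-continuous. The function $\cu$ is nonincreasing and right-continuous by construction, and $\cl\le\cu$.

\begin{lem}[Construction of one wave]\label{lem:wave}
Let $\gamma>0$ and $0\le a<b\le m$. Assume that $\sigma>\gamma$ on $(a,b)$, that $\sigma(a)\le\gamma$, and that either $b=m$ or $\sigma(b)\le\gamma$. Then $(a,b)$ is the range of a wave with speed $\gamma$.
\end{lem}

\begin{proof}
Fix $s\in(a,b)$, and let $y$ be the arc of speed $\gamma$ with $y(s)^2=V(s,\gamma)$. It falls. By \eqref{union}, its domain is an interval $(a',b')\subset(a,b)$, and $y$ tends to $0$ at both ends. Suppose that $a'$ or $b'$ lies in $(a,b)$. By \eqref{union}, some falling arc $z$ of speed $\gamma$ is positive at this point. It is above $y$ nearby, so by (A) it stays above $y$ on all of $(a',b')$. Then $z(s)^2>V(s,\gamma)$, contrary to Lemma~\ref{lem:var}. Hence $(a',b')=(a,b)$, and Lemma~\ref{lem:slope} applies.
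\end{proof}

We must also control the levels which are not covered by waves. The test function $g(u)=1-\frac{u-s}{2h}$ on $[s,s+h]$ gives
\begin{equation}\label{lin}
\int_s^{s+h}f(u)\Big(1-\frac{u-s}{2h}\Big)du\le\sigma(s)^2h^2,\qquad 0<h\le m-s .
\end{equation}
Dividing by $h$ and letting $h\downarrow0$ at Lebesgue points, we find that
\begin{equation}\label{fneg}
f\le0\quad\text{a.e.\ on }\{\sigma<\infty\}.
\end{equation}
The next lemma will supply the opposite inequality on the set of platforms.

\begin{lem}\label{lem:N}
For a.e.\ $s\in N$ with $\sigma(s)<\infty$, we have $\cu(s)<\sigma(s)$.
\end{lem}

\begin{proof}
Let $s\in(0,m)$ with $\gamma_0=\sigma(s)<\infty$, and set
\[
R=\{r\in(0,s):\ F\le F(r)\text{ on }[r,s]\}.
\]
We first show that $\sigma(r)<\gamma_0$ for every $r\in R$. Put $h_0=\gamma_0(s-r)/2$. The arc of speed $\gamma_0$ through $(s,h_0)$ does not fall. By (B), the same is true for some speed $\gamma\in(\gamma_0/2,\gamma_0)$. Now let $y$ be any arc of speed $\gamma$ which is positive at $r$. The function $e=E-F(r)$ is positive and increasing on the right of $r$, and $\frac12y^2\ge e$ up to $s$. Hence $y$ stays positive on $[r,s]$, and $(\sqrt{2e})'\ge\gamma$ there. It follows that $y(s)\ge\gamma(s-r)>h_0$, and by (A) this arc does not fall. By \eqref{union}, $\sigma(r)\le\gamma<\gamma_0$.

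It now suffices to prove that $R\cap N$ has positive measure for a.e.\ $s\in N$. This is clear if $F$ is constant near $s$. Otherwise we may assume that $F'(s)<0$, so that $F(r_0)>F(s)$ for some $r_0\in(0,s)$. For each $\ell\in(F(s),F(r_0))$, the last point of $[r_0,s]$ where $F=\ell$ belongs to $R$. Since $F$ is absolutely continuous,
\[
\int_R|f|\ge|F(R)|>0 .
\]
On the other hand, $f\le0$ a.e.\ on $R$ by the definition of $R$. Thus $f<0$ on a subset of $R$ of positive measure.
\end{proof}

\begin{prop}[Construction of terraces]\label{prop:suff}
Every nonincreasing, right-continuous function $c:(0,m)\to\R$ which satisfies \eqref{adm} is the speed function of a terrace connecting $m$ and $0$.
\end{prop}

\begin{proof}
The set $\Omega=\{u\in(0,m):\sigma(u)>c(u)\}$ is open, by \eqref{adm} and the lower semicontinuity of $\sigma$. On a component $(a,b)$, the function $c$ equals a constant $\gamma>0$. If $b<m$, then $\sigma(b)\le c(b)\le\gamma$. If $a>0$, then $\sigma(a)\le c(a)=\gamma$ by right-continuity. If $a=0$, then $\sigma(0)=\cl(0^+)\le\gamma$. Lemma~\ref{lem:wave} thus provides a wave with range $(a,b)$ and speed $\gamma$.

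On $Z=(0,m)\setminus\Omega$ we have $\sigma\le c\le\cu$ and $\sigma<\infty$. By Lemma~\ref{lem:N}, $Z\cap N$ is a null set. Together with \eqref{fneg}, this gives $f=0$ a.e.\ on $Z$. An open interval contained in $Z$ would then be contained in $N$, which is impossible. Both conditions of Definition~\ref{def:terrace} are satisfied.
\end{proof}

\begin{lem}\label{lem:const}
Each of the functions $\cl$, $\cu$ is constant near every point of $(0,m)$ where it is smaller than $\sigma$.
\end{lem}

\begin{proof}
Let $\cu(u)<\gamma<\sigma(u)$, and choose $\delta>0$ with $\sigma>\gamma$ on $[u-\delta,u+\delta]$. The nonincreasing function $\mu(v)=\essinf_{N\cap(0,v)}\sigma$ satisfies
\[
\gamma>\mu(u+\delta)\ge\min\{\mu(u-\delta),\gamma\}.
\]
Hence $\mu$ is constant on $[u-\delta,u+\delta]$, and $\cu$ is constant near $u$. The proof for $\cl$ is the same, with $\mu=\cl$.
\end{proof}

\begin{prop}\label{prop:formula}
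Every terrace connecting $m$ and $0$ satisfies $c\ge\cl$ and $y(u)^2=V(u,c(u))$ on $(0,m)$. In particular, its ranges are the components of $\{\sigma>c\}$.
\end{prop}

\begin{proof}
Let $u\in(0,m)$, and let $a$ be the largest platform in $[0,u]$. By \eqref{id}, $E'\le c(u)y$ a.e.\ on $(a,m)$. Lemma~\ref{lem:var}$(i)$ at the point $a$ gives $V(a,c(u))=0$, so that $\cl(u)\le\sigma(a)\le c(u)$. At the point $u$, it gives $V(u,c(u))\le y(u)^2$. The opposite inequality is trivial if $y(u)=0$, and follows from Lemma~\ref{lem:var}$(ii)$ otherwise.
\end{proof}

We are now ready to prove the first part of the main theorem.

\begin{proof}[Proof of the existence criterion and of Theorem~\ref{th:main}$(i)$]
By the last three statements, a terrace connecting $m$ and $0$ exists if and only if $\cl$ is finite on $(0,m)$. In that case $\cl$ is itself a speed function. We show that this is equivalent to the condition on $s_0$ in \eqref{E}. That condition holds with $s_0=0$ when $m=0$. The criterion then follows from Theorem~\ref{th:all}$(i)$ and reflection.

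Assume that $s\in[0,m)$ satisfies the first inequality in \eqref{E}. Then $F(u)-F(s)\le K(u-s)^2$ on $[s,m]$ for some $K>0$. For a test pair, set $A=\int_s^t(u-s)g$. Integrating by parts,
\[
\int_s^tfg=g(t)\big(F(t)-F(s)\big)+\int_s^t\big(F-F(s)\big)|g'|
\le K\Big(g(t)(t-s)^2+\int_s^t(u-s)^2|g'|\Big)=2KA .
\]
The last equality and the Cauchy--Schwarz inequality also give $A^2\le2A\int_s^tg^2/|g'|$. Hence $\sigma(s)^2\le8K$, and $\cl$ is finite on $[s,m)$.

Conversely, assume that $\cl$ is finite on $(0,m)$, and let $\delta\in(0,m)$. Choose $s\in[0,\delta)$ with $\sigma(s)<\infty$. If $f\ge0$ a.e.\ on $(s,\delta)$, then \eqref{lin} gives $F(s+h)-F(s)\le2\sigma(s)^2h^2$ for small $h$, and we take $s_0=s$. Otherwise $F(u_1)>F(u_2)$ for some $s<u_1<u_2<\delta$. We then take for $s_0$ a maximum point of $F$ on $[u_1,u_2]$.

Finally, let $p\in(0,m)$ be a platform. Since $E$ is strictly increasing,
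\begin{equation}\label{record}
F(u)\le E(u)<E(p)=F(p)\qquad\text{for }0\le u<p .
\end{equation}
This excludes $f\le-\varepsilon$ near $p$. Proposition~\ref{prop:formula} gives $\sigma(p)<\infty$, so \eqref{lin} excludes $f\ge\varepsilon$ near $p$. Platforms in $[m,m']$ are maximum points of $F$, and those in $(m',1)$ are handled by reflection.
\end{proof}

\section{Uniqueness of terrace}\label{sec:un}

We first check that Proposition~\ref{prop:suff} produces all terraces.

\begin{proof}[Proof of Theorem~\ref{th:all}$(ii)$--$(iii)$ and of Theorem~\ref{th:main}$(iii)$]
In view of Propositions~\ref{prop:suff} and~\ref{prop:formula}, statement $(ii)$ only requires the bound $c\le\cu$ for any terrace connecting $m$ and $0$.

We claim that $Z\cap N$ is a null set. Since $f=0$ a.e.\ on $Z$, it is enough to show that $F$ cannot be constant near a platform $p\in(0,m)$. This follows from \eqref{record}. Therefore, for $v\in(0,m)$ and a.e.\ $s\in N\cap(0,v)$, Proposition~\ref{prop:formula} gives $\sigma(s)>c(s)\ge c(v)$. Taking the essential infimum and letting $v\downarrow u$, we get $\cu(u)\ge c(u)$.

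For $(iii)$, assume that $\cl$ is finite on $(0,m)$. For $\gamma\in\R$, let
\[
c_\gamma=\max\{\cl,\min\{\cu,\gamma\}\}.
\]
This function is finite, nonincreasing and right-continuous, and lies between $\cl$ and $\cu$. Suppose that $\sigma(v)>c_\gamma(v)$. By Lemma~\ref{lem:const}, $\cl$ is constant near $v$. If $\sigma(v)>\cu(v)$, then so is $\cu$. Otherwise $\cu(v)\ge\sigma(v)>\min\{\cu(v),\gamma\}$. In that case $\cu(v)>\gamma$, and $\cu>\gamma$ near $v$ by monotonicity and right-continuity. In both cases $c_\gamma$ is constant near $v$. Thus $c_\gamma$ is a speed function, and $c_\gamma(u)=\gamma$ whenever $\cl(u)\le\gamma\le\cu(u)$.

A terrace is determined by its speed function. Hence the terrace connecting $m$ and $0$ is unique if and only if $\cl=\cu$ on $(0,m)$. Theorem~\ref{th:main}$(iii)$ follows from Theorem~\ref{th:all}$(i)$ and reflection.
\end{proof}

Assume \eqref{E}. Let $Y$ be the slope of the terrace which has speed function $\cl$ on $(0,m)$, and which is defined in the corresponding way on $(m',1)$.

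\begin{proof}[Proof of Theorem~\ref{th:main}$(ii)$]
Let $y$ be the slope of any wave, with speed $c$ and range $(a,b)$. By \eqref{modica}, we have $y\le Y$ on $(a,b)\cap[m,m']$, and $(a,b)$ contains neither $m$ nor $m'$. By reflection we may thus assume $(a,b)\subset(0,m)$.

Fix $u\in(a,b)$ and $\gamma\in(0,\cl(u))$. We claim that the arc $z$ of speed $\gamma$ through $(u,y(u))$ falls. If $\gamma\le c$, then $z\le y$ on the right of $u$ by (A), and the claim is clear. If $\gamma>c$, then $z\le y$ on the left of $u$, so $z$ tends to $0$ at some $a'\in[a,u)$. Since $\sigma(a')\ge\cl(u)>\gamma$, some falling arc of speed $\gamma$ is positive at $a'$. By (A), $z$ stays below that arc, and hence falls.

Letting $\gamma\uparrow\cl(u)$ and using (B), we see that the arc of speed $\cl(u)$ through $(u,y(u))$ falls as well. Therefore $y(u)^2\le V(u,\cl(u))=Y(u)^2$. Two terraces with this maximality property have the same slope, so they coincide.
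\end{proof}

The next proposition, together with its reflection, proves Theorem~\ref{th:main}$(iv)$. Indeed, it gives $y=Y$ wherever $Y>0$, while $0\le y\le Y$ everywhere.

\begin{prop}\label{prop:rigid}
Consider a wave of the terrace with speed function $\cl$, with range $(a,b)\subset(0,m)$. Assume that it reaches $a$, or that $F\le F(a)$ on $[a,a+\delta]$ for some $\delta\in(0,b-a)$. Then it belongs to every terrace connecting $m$ and $0$.
\end{prop}

\begin{proof}
Let $\gamma>0$ be its speed and $Y$ its slope. Let another terrace have slope $y$ and speed function $c$. By Proposition~\ref{prop:formula}, $c\ge\gamma$ and $y\le Y$ on $(a,b)$. In particular $y(a)=0$. The function $D=\frac12(Y^2-y^2)\ge0$ satisfies
\[
D'=\gamma Y-cy\le\gamma(Y-y)\le\frac{2\gamma}{Y}D\qquad\text{a.e.\ on }(a,b).
\]
If the wave reaches $a$, then $1/Y$ is integrable near $a$, and Gronwall's lemma gives $D=0$.

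In the other case, let $G=F(a)-F$, $e=\frac12y^2-G$ and $\bar e=\frac12Y^2-G$. Both $e$ and $\bar e$ vanish at $a$ and are strictly increasing, and $e\le\bar e$. On $(a,a+\delta)$ we have $G\ge0$, and so
\[
(\sqrt{2e})'=c\sqrt{1+G/e}\ \ge\ \gamma\sqrt{1+G/\bar e}=(\sqrt{2\bar e})'\qquad\text{a.e.}
\]
Hence $e=\bar e$ on $[a,a+\delta]$. Gronwall's lemma, started at $a+\delta$, gives $D=0$ on $(a,b)$.
\end{proof}

When there are finitely many steady states, some of which may be semi-stable, the uniqueness criterion reduces to a sign condition.

\begin{prop}
Assume that, outside a finite set, $f$ has locally constant sign and $1/f$ is locally bounded. Assume also that $\cl$ is finite on $(0,m)$. Then the terrace connecting $m$ and $0$ is unique if and only if $f<0$ immediately to the right of $0$ and of each jump point of $\cl$.
\end{prop}

\begin{proof}
Platforms are steady states, so there are finitely many, and $\cl$ is a step function. Let $a$ be $0$ or a jump point, and set $\cl(0^-)=\infty$. If $f>0$ on $(a,a+\delta)$, then $N$ misses this interval. On it we get $\cu\ge\cl(a^-)>\cl$, and uniqueness fails. If $f<0$ on $(a,a+\delta)$, then Proposition~\ref{prop:rigid} applies to the wave with lower end $a$. Every terrace then has $c\le\cl(a)$ on $(a,m)$, and hence $c=\cl$ from $a$ to the next jump point, or to $m$.
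\end{proof}

\section{Compact waves and terrace solutions}\label{sec:sol}

We return to the whole interval $[0,1]$.

\begin{proof}[Proof of Theorem~\ref{th:sol}]
$(i)$ Let $\Phi$ be a separated terrace solution. Its limit at $-\infty$ is $\sum_I|I|=1$, so $Z$ is a null set. Take two levels $u_1<u_2$ outside $Z$. Then $\int_{u_1}^{u_2}1/y$ is the total length of the disjoint intervals on which the waves of $\Phi(t,\cdot)$ cross $(u_1,u_2)$. All these intervals lie between the positions of the levels $u_2$ and $u_1$. The integral is thus finite, and $1/y\in L^1_{loc}(0,1)$.

Conversely, let $1/y\in L^1_{loc}(0,1)$. Again $Z$ is a null set. Put $X(u)=\int_u^{1/2}1/y$, and choose $\xi_I$ so that $\phi_I(X(u)-\xi_I)=u$ on $I$. Then $D_I(t)=X(I)+c_It$. Since $X$ is decreasing and $c$ is nonincreasing, these intervals are disjoint and correctly ordered for $t\ge0$. On $D_I(t)$, the upper waves contribute $0$ to $\Phi$, and the lower ones contribute the total length of their ranges, which is $a_I$. Hence
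\[
\Phi(t,x)=\phi_I(x-\xi_I-c_It)\qquad\text{for }x\in D_I(t),
\]
and \eqref{rd} holds there. If $x$ lies in no $D_I(t)$, then $\Phi(t,x)$ is the supremum of the $b_I$ over the waves located to the right of $x$, or $0$ if there are none. This value belongs to the closed set $Z$. Consequently,
\[
\Phi(t,x)=\int_x^\infty\sum_I|\phi_I'(z-\xi_I-c_It)|\,dz=\int_x^\infty y(\Phi(t,z))\,dz .
\]
As $y$ is continuous, $\Phi(t,\cdot)$ is $C^1$, and $\Phi$ is a separated terrace solution. The statement about $Y$ follows from $y\le Y$.

Now let $|f|\le M$. Then $|c|y\le M$ on each range. Indeed, $(\frac12y^2)'=cy-f$, so if $cy>M$ at some point, then $y$ increases from there on and cannot return to $0$. The case $c<0$ is symmetric. Thus $|c_I\phi_I'|\le M$ and $|\phi_I''|\le2M$. Since the $D_I(t)$ are disjoint, the series defining $\Phi$ may be differentiated term by term in the sense of distributions. This gives the last claim.

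$(ii)$ Here $1/Y\le1/y$ is integrable, so all the waves of the minimal terrace are compact. Theorem~\ref{th:main}$(iv)$ applies.

$(iii)$ By reflection we may take for $p$ the lower end $a$. Let $y$ and $c$ be the slope and the speed of the wave. If $f\ge0$ on $U$, then $y'\le c$, so $y\le c(u-a)$. The wave does not reach $a$, and \eqref{K} fails too.

If $f\le0$ on $U$, then $G=F(a)-F$ is nonnegative and nondecreasing there, and
\[
y(u)^2=2G(u)+2c\int_a^uy .
\]
Let $w=\max\{y,\sqrt{2G}\}$. It equals $y$ if $c\ge0$, and $\sqrt{2G}$ if $c\le0$. In both cases it is nondecreasing on $U$. If one of $1/y$ and $1/\sqrt G$ is integrable near $a$, then so is $1/w$, and
\[
\frac{u-a}{w(u)}\le\int_a^u\frac1w\to0\qquad\text{as }u\downarrow a .
\]
Hence $|y^2-2G|\le2|c|(u-a)w=o(w^2)$. It follows that $y\sim\sqrt{2G}$, so both $1/y$ and $1/\sqrt G$ are integrable. We conclude by Lemma~\ref{lem:slope}.
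\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:multi}]
Condition \eqref{E} holds with $s_0=0$ and $s_1=1$. By Theorem~\ref{th:main}$(i)$, the platforms are among the $\theta_i$, and none is a strict local minimum of $F$. They are therefore stable states, which are local maxima of $F$. Theorem~\ref{th:main}$(iv)$ gives uniqueness. Statement $(i)$ and the sufficiency in $(ii)$ follow from Theorem~\ref{th:sol}.

Let now $\Phi$ be any terrace solution. By Theorem~\ref{th:sol}$(iii)$, we have to show that every platform in $(0,1)$ is reached by both adjacent waves. For each speed $\gamma$ of the terrace, let $[p_\gamma,q_\gamma]$ be the closure of the union of the ranges with that speed, and set
\[
\Psi_\gamma(z)=p_\gamma+\sum_{c_I=\gamma}\big(\phi_I(z-\xi_I)-a_I\big),
\quad\text{so that}\quad
\Phi(t,x)=\sum_\gamma\big(\Psi_\gamma(x-\gamma t)-p_\gamma\big).
\]

We first consider waves with equal speeds. Multiplying \eqref{rd} by $\partial_x\Phi$ gives
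\[
\partial_x\big(\tfrac12(\partial_x\Phi)^2+F(\Phi)\big)=\partial_t\Phi\,\partial_x\Phi .
\]
This holds on all of $\R$, because $\Phi$ is $C^1$ and $\{x:\Phi(t,x)\in Z\}$ consists of finitely many points and intervals of constancy. Put $x=z+\gamma t$, integrate in $z$ over a bounded interval, and let $t\to\infty$. We obtain
\[
\big(\tfrac12\Psi_\gamma'^2+F(\Psi_\gamma)\big)'=-\gamma\Psi_\gamma'^2 .
\]
By Lemma~\ref{lem:slope}, on each of the finitely many components of $\{\Psi_\gamma'\ne0\}$, the function $\Psi_\gamma$ coincides with a wave of speed $\gamma$. Substituting these waves for the original ones in $[p_\gamma,q_\gamma]$ yields a terrace. By uniqueness they are the original waves, up to translations. Hence every platform in $(p_\gamma,q_\gamma)$ is reached from both sides. Moreover, with $f=0$ on $Z$,
\begin{equation}\label{sum}
\partial_t\Phi-\partial_{xx}\Phi=\sum_\gamma f\big(\Psi_\gamma(x-\gamma t)\big)\qquad\text{for a.e.\ }x .
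\end{equation}

Next, let $\gamma_0$ be the largest speed, so that $p_{\gamma_0}=0$. Suppose that $\Psi_\gamma>p_\gamma$ on $\R$ for some $\gamma<\gamma_0$. Choose $z_0$ with $\Psi_{\gamma_0}(z_0)=\theta_{2n-1}$, and let $x_0=z_0+\gamma_0t$ with $t$ large. Then
\[
\theta_{2n-1}<\Phi(t,x_0)<\theta_{2n-2},
\]
so $f(\Phi)>0$ near $x_0$. On the other hand, for $x>x_0$, each function $\Psi_\gamma(x-\gamma t)$ lies between $p_\gamma$ and the next unstable state above $p_\gamma$. The right-hand side of \eqref{sum} is therefore nonpositive, which contradicts \eqref{rd}. Thus every $p_\gamma>0$ is reached by the wave above it. By reflection, every $q_\gamma<1$ is reached by the wave below it.
\end{proof}

We close with an example showing that a terrace solution may have uncountably many platforms, even for bounded $f$. Let $K\subset[0,1]$ be the Cantor set obtained by keeping the two outer fifths of each interval at every step, and let $c=2-S$, where $S$ is its Cantor function. Set $y=f=0$ on $K$ and, on each gap $(a,b)$,
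\[
y(u)=\sqrt{\frac{(u-a)(b-u)}{b-a}},\qquad f=cy-yy' .
\]
Then $f$ is bounded, and $y$ is the slope of a terrace with speed function $c$. Since
\[
\int_0^1\frac{du}{y}=\pi\sum_{(a,b)}\sqrt{b-a}<\infty,
\]
Theorem~\ref{th:sol} shows that this is the only terrace. Its infinitely many compact waves all have different positive speeds, and they form a single solution of \eqref{rd}.

\end{document}
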